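\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Rank one summands of Frobenius push-forwards]
{A characterization of twisted products of ordinary abelian varieties
and globally $F$-regular varieties by Frobenius push-forwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
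\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
On an $F$-split normal projective variety $X$, the largest number of rank one
summands of $F^e_*M$, for $M$ a divisorial sheaf, has order $p^{er}$ for an integer $r$.
We prove that $r=\dim X$ if and only if $X$ is a twisted product of an ordinary
abelian variety and a globally $F$-regular variety.
This can be detected by a single push-forward, with an optimal threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a normal projective
variety $X$ of dimension $n\geq 1$ over $k$, with absolute Frobenius morphism $F$.
Which varieties have the following property?

\begin{enumerate}
\item[$(*)$] Summands of rank one make up a positive proportion of $F^e_*M_e$
as $e\to\infty$, for suitable divisorial sheaves $M_e$.
\end{enumerate}

There are two basic sources of examples. The first is the class of ordinary abelian
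varieties, where $F^e_*\MO_X$ is a sum of line bundles. Sannai and Tanaka \cite{ST}
proved that no other smooth projective variety with pseudo-effective $K_X$ has such a
decomposition for infinitely many $e$. The second is the class of globally $F$-regular
varieties, which contains toric varieties, flag varieties, and the reductions of log Fano
varieties modulo large primes \cite{SS}. They satisfy $(*)$ by the theorem of Aberbach
and Leuschke \cite{AL} that strong $F$-regularity is equivalent to positivity of the
$F$-signature. The two classes can be combined as follows.

\begin{dfn}\label{twisted}
Let $A$ be an ordinary abelian variety and $N\subset\Pic^0(A)$ a finitely generated
subgroup. Set $H:=\Spec k[N]$, and let $G:=\Spec_A\bigoplus_{P\in N}P$ be the
corresponding $H$-torsor over $A$. If $H$ acts on a projective globally $F$-regular
variety $Y$, we call the associated bundle
$$G\times^HY:=(G\times Y)/H\longrightarrow A$$
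a {\em twisted product}. We allow $A$ or $Y$ to be a point.
\end{dfn}

Our main theorem says that $(*)$ characterizes twisted products, and that much less
than $(*)$ already suffices. Let $\ell_e(X)$ be the largest integer $\ell$ for which there
is a decomposition
$$F^e_*M\simeq L_1\oplus\cdots\oplus L_\ell\oplus\mathcal E$$
with $M,L_1,\dots,L_\ell$ divisorial. Define $a_e(X)\leq \ell_e(X)$ in the same way,
requiring each $L_i$ to be algebraically trivial.

\begin{thm}[Theorem~\ref{main}]\label{0main}
For a normal projective variety $X$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item $a_e(X)>p^{e(n-1)}$ for some $e\in\Z_{>0}$.
\item The sequence $\ell_e(X)/p^{e(n-1)}$ is unbounded.
\item There is $c>0$ with $a_e(X)\geq c\,p^{en}$ for all $e\in\Z_{>0}$.
\item $X$ is a twisted product.
\end{enumerate}
\end{thm}

Nothing is assumed about $K_X$, and no condition beyond normality is imposed on the
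singularities. The threshold in (1) is optimal for all $p$, $e$ and $n\geq2$
(Example~\ref{sharp}). The equivalence of the three numerical conditions is part of a
general result on the order of growth.

\begin{thm}[Theorem~\ref{growth}]\label{0growth}
If $X$ is not $F$-split, then $\ell_e(X)=0$ for all $e$. If $X$ is $F$-split, then
there are an integer $0\leq r\leq n$ and constants $c,C>0$ such that, for all $e$,
$$c\,p^{er}\leq a_e(X)\leq p^{er}\qquad\text{and}\qquad \ell_e(X)\leq C\,p^{er}.$$
\end{thm}

Achinger \cite[Section~3]{Achinger} asked for a structure theorem for the smooth varieties
on which $F_*\MO_X$, or every $F^e_*\MO_X$, is a sum of line bundles. In the second case
Theorem~\ref{0main} applies directly. In the first case it applies once $p$ is large.

\begin{thm}[Theorem~\ref{family}]\label{0family}
Let $\mathcal X\to S$ be a smooth projective family of $n$-dimensional varieties, with $S$
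of finite type over $\Z$. There is a constant $C$ with the following property.
If $X$ is a geometric fibre of characteristic $p$ and $F^e_*\MO_X$ has more than
$Cp^{e(n-1)}$ invertible summands for some $e$, then $X$ is a twisted product.
In particular, this holds if $p>C$ and $F_*\MO_X$ is a sum of line bundles.
\end{thm}

\begin{rem}
We do not determine for which twisted products $F_*\MO_X$ splits completely.
The fibre need not be toric, as some quadrics show \cite[Section~3]{Achinger}.
\end{rem}

{\bf Proof of Theorem~\ref{0main}:}
We describe the argument. Call an effective divisor $D$ {\em split} if
$\MO_X\to F^e_*\MO_X(D)$ splits for some $e$. The rational functions with split polar
divisor form a local ring $R$. Let $T$ be the quotient of $\Cl(X)$ by the split divisors.
We first show that $r=\kappa+g$, where $p^\kappa$ is the degree of Frobenius on the
residue field of $R$ and $g$ is the corank of the $p$-primary torsion of $T$.
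When $r=n$, two points have to be settled.
\begin{enumerate}
\item To prove that $R$ is a field.
\item To construct an action of a $g$-dimensional semiabelian variety on $X$.
\end{enumerate}

(1) The equality $r=n$ lets us expand a section with non-split divisor in terms of
$p$-th powers of sections of the same kind. Each expansion introduces new twists by
algebraically trivial classes, and $R$ is not known to be noetherian.
We absorb the twists by extending scalars to the function field of the Albanese variety.
This gives an idempotent ideal in a noetherian domain, and ordinarity of the Albanese
variety shows that the ideal is proper.

(2) Once $R$ is a field, the function field of $X$ is graded by $T[p^e]$ for every $e$.
We show that these gradings preserve $\MO_X$. The delicate case is that of a split prime
divisor, where we compare a splitting with the trace map of a logarithmic volume form.
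Thus $\mu_{p^e}^g$ acts on $X$ for all $e$, and the closure of these groups in $\Aut^0(X)$
is the required semiabelian variety.

{\bf Related results:}
(1) Counting $p^e$-torsion line bundles is the method of \cite{ST}.
Ejiri and Sannai \cite{ES} showed that one exponent with $p^e>2$ is enough in the theorem
of \cite{ST}. Achinger \cite{Achinger} characterized smooth toric varieties by the
complete splitting of $F_*L$ for all line bundles $L$. Iterated expansion in $p$-th powers
also appears in his proof.

(2) The maximal ideal of $R$ is modelled on the splitting prime of Aberbach and Enescu
\cite{AE}. For noetherian local rings, the analogue of Theorem~\ref{0growth} is due to
Blickle, Schwede and Tucker \cite{BST}. Frobenius splittings in the presence of a
diagonalizable group are studied in \cite{AIS}.

(3) Isotriviality and decomposition theorems for Albanese morphisms in characteristic $p$
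are proved in \cite{PZ}, \cite{Ejiri2} and \cite{FZ}, assuming that a divisor
$-(K_X+\Delta)$ is nef or semiample. We have no such divisor at our disposal.

\section{Preliminaries}

\subsection{Notation}

Varieties are integral and defined over $k$. The letter $X$ denotes a normal projective
variety of dimension $n\geq1$, and $K$ its function field. Divisors are Weil divisors.
A {\em divisorial sheaf} is a sheaf isomorphic to some $\MO_X(D)$, and we regard
$\MO_X(D)$ as a subsheaf of $K$. We always write $q=p^e$. The Krull--Schmidt theorem
\cite{Atiyah} is used freely.

A {\em map of level $e$} is an additive map $\psi:K\to K$ with $\psi(a^qf)=a\psi(f)$.
Homomorphisms $F^e_*\MO_X(B)\to\MO_X(B')$ are the same as maps of level $e$ sending
$\MO_X(B)$ into $\MO_X(B')$. This condition can be checked in codimension one, and it
holds on a dense open set for any $\psi$. It implies that $\psi$ sends $\MO_X(B+qD)$ into
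$\MO_X(B'+D)$ for every $D$.

An effective divisor $D$ is {\em split} if there is a map $\varphi$ of some level $e>0$ with
$\varphi(\MO_X(D))\subset\MO_X$ and $\varphi(1)=1$. We then say that $\varphi$ {\em splits} $D$.
A normal variety is {\em $F$-split} if $0$ is split, and {\em globally $F$-regular} if every
effective divisor is split. By \cite[Theorem~3.9]{SS}, a normal variety is globally
$F$-regular as soon as it has a split divisor with smooth affine complement.

\subsection{Albanese varieties}

Let $\alpha:X_{\reg}\to A$ be the Albanese map in the sense of Weil, that is, the
universal rational map to an abelian variety. The map $\alpha^*:\Pic^0(A)\to\Cl(X)$ is
injective, and its image is the group $\Cl^0(X)$ of algebraically trivial classes
\cite[Chapter~VI]{Lang}. The group $\Cl^0(X)$ is divisible, and $\Cl(X)/\Cl^0(X)$ is
finitely generated \cite{LN}. An effective algebraically trivial divisor is zero.

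\begin{thm}[{\cite[Theorems~1.2 and 1.3]{Ejiri1}}]\label{ejiri}
If $X$ is $F$-split and $\alpha$ extends to $X$, then $\alpha_*\MO_X=\MO_A$ and a general
fibre of $\alpha$ is normal.
\end{thm}

\subsection{Group actions}

\begin{prop}\label{groups}
Let a smooth connected algebraic group $G$ act faithfully on $X$.
\begin{enumerate}
\item All stabilizers are affine.
\item The map $\alpha$ is equivariant for a homomorphism $\rho:G\to A$. If $\rho$ is
surjective, then $H:=\ker\rho$ is affine, $\alpha$ extends to $X$, and
$X\simeq G\times^H\alpha^{-1}(0)$.
\item If the stabilizer of a general point is trivial as a group scheme, then some dense
$G$-stable open subset of $X$ is a $G$-torsor over an affine variety.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and the existence of $\rho$, see \cite[Sections~1 and 3]{Brion}.
By \cite[Theorem~2]{Brion}, there is an equivariant morphism $X\to G/H_1$ to an abelian
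variety, with $H_1$ affine. It factors through a morphism $A\to G/H_1$. If $\rho$ is
surjective, then $H\subset H_1$ and $A\to G/H_1$ is finite. The closure of the graph of
$\alpha$ is then finite and birational over the normal variety $X$, so $\alpha$ extends.
This gives (2). For (3), see \cite[Expos\'e~V, Th\'eor\`eme~8.1]{SGA3}.
\end{proof}

\section{Basic properties of split divisors}

In this section we attach a local ring and an abelian group to $X$ and use them to count
summands. We assume that $X$ is $F$-split, except in the first assertion of
Theorem~\ref{growth}.

\begin{lem}\label{sum}
An effective divisor is split if and only if its prime components are split.
A split divisor is split by maps of every sufficiently large level.
\end{lem}

\begin{proof}
An effective subdivisor of a split divisor is split. If $\varphi$ splits $D$ and $\varphi'$,
of level $e'$, splits $D'$, then $\varphi\circ\varphi'$ splits $D'+p^{e'}D$.
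Both assertions follow.
\end{proof}

Write $B\approx B'$ if $B-B'$ is supported on split prime divisors. Let
$\Lambda\subset\Cl(X)$ be generated by the split divisors, and set
$$T:=\Cl(X)/\Lambda,\qquad T^0:=\text{the image of $\Cl^0(X)$ in $T$}.$$
With $E$ ranging over the {\em non-split} prime divisors, define
\begin{align*}
\Gamma(B)&:=\{f\in K\mid f\in\MO_X(B)_E\text{ for all }E\},\\
\Gamma_+(B)&:=\{0\}\cup\{f\in\Gamma(B)\setminus\{0\}\mid \dv f+B\not\approx0\}.
\end{align*}
Let $\Hom_e(B,B')$ be the set of maps of level $e$ which send $\MO_X(B)_E$ into
$\MO_X(B')_E$ for all such $E$. Equivalently, they send $\MO_X(B)$ into $\MO_X(B'+D)$ for
some split $D$. Note that $\Gamma(B)\Gamma_+(B')\subset\Gamma_+(B+B')$, and that
$\Gamma(B)=\Gamma_+(B)$ if $B$ is non-zero in $T$. We set
$$R:=\Gamma(0),\qquad \m:=\Gamma_+(0).$$

\begin{lem}\label{local}
The following assertions hold.
\begin{enumerate}
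\item Every $\psi\in\Hom_e(B,B')$ sends $\Gamma_+(B)$ into $\Gamma_+(B')$.
\item $R$ is a local ring with maximal ideal $\m$, and it is integrally closed in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $f\in\Gamma_+(B)$ and $u:=\psi(f)\notin\Gamma_+(B')$. Then $u\neq0$ and
$\dv u\approx-B'$. Let $Z>0$ be the non-split part of $\dv f+B$. The map
$u^{-1}\psi(f\,\cdot)$ fixes $1$ and sends $\MO_X(Z)$ into $\MO_X(D)$ for some split $D$.
Composing it with a splitting of $D$ shows that $Z$ is split, which is absurd.

(2) The ring $R$ is an intersection of valuation rings of $K$, and $\m$ is its set of
non-units. It remains to see that $\m$ is closed under addition. Let $D$ be split and
$f\in H^0(X,D)$. We claim that $f\in\m$ if and only if $\varphi(f)=0$ for all $e$ and all
$\varphi:F^e_*\MO_X(D)\to\MO_X$. If $f\in\m$, then $\varphi(f)\in k\cap\m=0$ by (1).
If $f\notin\m$, then some $\theta$ splits $\dv f+D$, and $\varphi:=\theta(f^{-1}\cdot)$
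satisfies $\varphi(f)=1$. This proves the claim. Since any two elements of $R$ lie in
$H^0(X,D)$ for some split $D$, we are done.
\end{proof}

Let $\Sigma:=R/\m$. The next lemma produces dual bases.

\begin{lem}\label{dual}
Let $b_1,\dots,b_m\in R$ have images in $\Sigma$ which are linearly independent over
$\Sigma^q$. Let $B_1,\dots,B_l$ represent distinct elements of $T[q]$, and choose
$h_s\in K^\times$ with $\dv h_s\approx qB_s$. Then there are $\psi_{is}\in\Hom_e(0,B_s)$ with
$$\psi_{is}(b_jh_t)=\delta_{ij}\delta_{st}.$$
In particular, the elements $b_jh_t$ are linearly independent over $K^q$, and $ml\leq q^n$.
\end{lem}

\begin{proof}
Let $\varphi$ be a splitting of $0$ of level $e$. By Lemma~\ref{local}, it induces a
non-zero map $\bar\varphi$ of level $e$ on $\Sigma$. The map
$\Sigma\to\Sigma^{\oplus m}$, $c\mapsto(\bar\varphi(cb_j))_j$, is surjective. Indeed, a linear
form $(\lambda_j)$ vanishing on its image gives $\bar\varphi(c\sum\lambda_j^qb_j)=0$ for all
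$c$, hence $\sum\lambda_j^qb_j=0$ in $\Sigma$. Thus there are $c_i\in R$ with
$\varphi(c_ib_j)\equiv\delta_{ij}$ modulo $\m$.

Set $\psi'_{is}:=\varphi(c_ih_s^{-1}\cdot)\in\Hom_e(0,B_s)$ and consider the square matrix
$(\psi'_{is}(b_jh_t))$. Its diagonal entries lie in $1+\m$, and the others lie in
$\Gamma_+(B_s-B_t)$. Every term of the determinant other than the diagonal one lies
in $\m$, so the determinant is a unit of $R$. By Cramer's rule, the $(is,jt)$ entry of the
inverse matrix lies in $\Gamma(B_s-B_t)$. Multiplying the column $(\psi'_{jt})$ by this
inverse gives the required maps.
\end{proof}

By Lemma~\ref{dual}, we have $[\Sigma:\Sigma^p]\cdot|T[p]|\leq p^n$. As $T^0$ is divisible,
there are integers $\kappa,g\geq0$ such that, for all $e$,
$$[\Sigma:\Sigma^q]=q^\kappa,\qquad T^0[q]\simeq(\Z/q)^g.$$
We set $r(X):=\kappa+g\leq n$.

\begin{thm}\label{growth}
If $\ell_e(X)>0$ for some $e$, then $X$ is $F$-split. If $X$ is $F$-split and $r=r(X)$,
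the following assertions hold.
\begin{enumerate}
\item $a_e(X)\leq q^r$ and $\ell_e(X)\leq Cq^r$, where $C$ is the order of the torsion
subgroup of $T/T^0$.
\item For every sufficiently large split divisor $D$ there is $e_0$ such that, for all $e>0$,
the sheaf $F^{e+e_0}_*\MO_X(2qD)$ has at least $q^r$ algebraically trivial divisorial
summands, of which at least $q^\kappa$ are trivial.
\end{enumerate}
In particular, $a_e(X)\geq p^{(e-e_0)r}$ for all $e$.
\end{thm}

\begin{proof}
Let $\bigoplus_i\MO_X(B_i)$ be a direct summand of $F^e_*\MO_X(M)$. The inclusions have the
form $f\mapsto w_if^q$ with $w_i\in K^\times$, and the projections are maps $\varphi_i$ of level
$e$ with $\varphi_i(w_j)=\delta_{ij}$. The divisor $\dv w_i+M-qB_i$ is effective, and it is
split by $\varphi_i(w_i\,\cdot)$. In particular, $X$ is $F$-split.

(1) We have $qB_i=M$ in $T$, so the classes of the $B_i$ in $T$ lie in one coset of $T[q]$.
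There are at most $Cq^g$ of these classes, and at most $q^g$ of them lie in $T^0$.
It suffices to show that each class occurs at most $q^\kappa$ times.

Consider the indices $i$ with $B_i=B_1$ in $T$. After moving $B_i$ in its linear
equivalence class, we have $B_i\approx B_1$. Then $u_i:=w_i/w_1\in R$, and
$\psi_i:=\varphi_i(w_1\,\cdot)\in\Hom_e(0,0)$ satisfies $\psi_i(u_j)=\delta_{ij}$.
If $\sum\lambda_j^qu_j\in\m$ with $\lambda_j\in R$, then applying $\psi_i$ gives
$\lambda_i\in\m$ by Lemma~\ref{local}. Thus the images of the $u_i$ in $\Sigma$ are linearly
independent over $\Sigma^q$.

(2) Let $b_1,\dots,b_{p^\kappa}\in R$ lift a basis of $\Sigma$ over $\Sigma^p$. By
Lemma~\ref{dual}, there are $\psi_i\in\Hom_1(0,0)$ with $\psi_i(b_j)=\delta_{ij}$.
Set $\Lambda^0:=\Lambda\cap\Cl^0(X)$. Since $\Cl^0(X)$ is divisible, $\Lambda^0/p\Lambda^0$ is
a quotient of the finite group $T^0[p]$. Choose divisors $Z_1,\dots,Z_m\approx0$ whose classes
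lie in $\Lambda^0$ and generate it modulo $p$, hence modulo every $q$.
Let $D$ be a split divisor so large that
$$b_j\in H^0(X,D),\qquad \psi_i(\MO_X)\subset\MO_X(D),\qquad \textstyle\sum_j|Z_j|\leq D,$$
where absolute values are taken coefficientwise. Let $\theta$ split $6D$, and let $e_0$ be
its level.

For $J=(j_0,\dots,j_{e-1})$, set
$$b_J:=\prod_s b_{j_s}^{p^s}\in H^0(X,qD),\qquad
\psi_J:=\psi_{j_{e-1}}\circ\cdots\circ\psi_{j_0}.$$
Then $\psi_J(b_{J'})=\delta_{JJ'}$. Each $\psi_i$ sends $\MO_X(dD)$ into
$\MO_X((\lceil d/p\rceil+1)D)$. Since $\lceil 3/p\rceil+1\leq3$, the map $\psi_J$ sends
$\MO_X((3q+3)D)$ into $\MO_X(6D)$.

Each $\chi\in T^0[q]$ has a lift $P_\chi\in\Cl^0(X)$ such that $qP_\chi$ is the class of a
divisor $Z_\chi=\sum d_jZ_j$ with $0\leq d_j<q$. We have $qD\leq 2qD-Z_\chi\leq3qD$.
Thus the sections $b_J$ and the maps $\theta\circ\psi_J$ exhibit $\MO_X^{\oplus q^\kappa}$ as
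a direct summand of $F^{e+e_0}_*\MO_X(2qD-Z_\chi)$. Choose $Q_\chi\in\Cl^0(X)$ with
$p^{e_0}Q_\chi=P_\chi$, taking $P_0$, $Z_0$ and $Q_0$ to be zero. After twisting by $Q_\chi$,
we see that $\MO_X(Q_\chi)^{\oplus q^\kappa}$ is a direct summand of $F^{e+e_0}_*\MO_X(2qD)$.
The $q^g$ classes $Q_\chi$ are distinct, so (2) follows. The last assertion follows from (2)
and $a_e(X)\geq1$.
\end{proof}

Next we study the Albanese map.

\begin{lem}\label{alb}
The following assertions hold.
\begin{enumerate}
\item $A$ is ordinary and $\alpha$ is dominant. We write $K_A\subset K$ for the function
field of $A$.
\item Let $D$ be a divisor on $X$ and $P$ an algebraically trivial divisor on $A$. If
$f\in H^0(X,D+\alpha^*P)\cap\Gamma_+(D+\alpha^*P)$, then $\varphi(fK_A)=0$ for every
$\varphi:F^e_*\MO_X(D)\to\MO_X$.
\item If $R$ is a field, then $R\cap K_A=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A$ is not ordinary, there is an isogeny $A'\to A$ whose kernel is the Frobenius
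kernel of $\mathbb G_a$. Frobenius is surjective on $H^0(X_{\reg},\MO)=k$ and injective on
$H^1(X_{\reg},\MO)$, so every torsor over $X_{\reg}$ under this group is trivial. Hence
$\alpha$ lifts to $A'$, which contradicts its universal property.

Represent the $q^{\dim A}$ elements of $\Pic^0(A)[q]$ by divisors $Q$ not containing the
image of $\alpha$, and choose functions $h_Q$ on $A$ with $\dv h_Q=qQ$ and $h_0=1$.
Let $\varphi$ be a splitting of $0$ of level $e$. For $Q\neq Q'$ we have
\begin{equation}\label{orth}
\varphi(h_Q/h_{Q'})\in H^0(X,\alpha^*(Q'-Q))=0.
\end{equation}
Thus the pull-backs of the $h_Q$ are linearly independent over $K^q$. They lie in the
function field of the image of $\alpha$, so this image has dimension $\dim A$.
We also see that the $h_Q$ form a basis of $K_A$ over $K_A^q$.

(2) By the last remark and the divisibility of $\Pic^0(A)$, the field $K_A$ is spanned
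over $K_A^q$ by functions $a$ with $\dv a=P-qP'$, where $P'$ is algebraically trivial.
For such $a$, the product $fa$ is a section of $D+q\alpha^*P'$ which lies in
$\Gamma_+(D+q\alpha^*P')$. By Lemma~\ref{local},
$$\varphi(fa)\in H^0(X,\alpha^*P')\cap\Gamma_+(\alpha^*P')=0.$$

(3) Let $f\in R\cap K_A$ be non-constant. Take a closed point $x\in X_{\reg}$ such that
$\alpha$ is flat at $x$ and $f$ is regular at $y:=\alpha(x)$. We may assume $f(y)=0$.
Since $f^{-1}\in R$, the zero divisor of $f$ on $X$ is split by some $\varphi$.
By \eqref{orth}, $\varphi$ preserves $K_A$ and agrees there with the Frobenius splitting of $A$.
As $\omega_A\simeq\MO_A$, this splitting generates
$\mathcal Hom(F^e_*\MO_A,\MO_A)$ over $F^e_*\MO_A$. On the other hand,
$$\varphi(f^{-1}\MO_{A,y})\subset\MO_{X,x}\cap K_A=\MO_{A,y},$$
so it is divisible by $f$ at $y$. This is a contradiction.
\end{proof}

Finally, splittings lift to the torsors which appear in Definition~\ref{twisted}
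(cf.~\cite{AIS}).

\begin{lem}\label{lift}
Let $N$ be a finitely generated abelian group, and let
$\pi:X'=\Spec_X\bigoplus_{\nu\in N}\mathcal P_\nu\to X$ be a torsor under $\Spec k[N]$ such that
$H^0(X,\mathcal P_\nu)=0$ for $\nu\neq0$. If a map $\varphi$ of level $e$ splits $D$, then
$\MO_{X'}\to F^e_*\pi^*\MO_X(D)$ splits.
\end{lem}

\begin{proof}
Tensoring $\varphi$ with $\mathcal P_\nu$ gives
$\varphi_\nu:F^e_*(\mathcal P_{q\nu}\otimes\MO_X(D))\to\mathcal P_\nu$.
On the component $\mathcal P_\mu\otimes\MO_X(D)$, take the finite sum
$\sum_{q\nu=\mu}\varphi_\nu$. The resulting map is $\MO_{X'}$-linear, because
$\varphi_{\nu+\lambda}(a^qs)=a\varphi_\nu(s)$ for a local section $a$ of $\mathcal P_\lambda$.
It sends $1$ to $1$, because $\varphi_\nu(1)\in H^0(X,\mathcal P_\nu)$ whenever $q\nu=0$.
\end{proof}

\section{A characterization of twisted products}

We begin by counting summands on a twisted product.

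\begin{prop}\label{converse}
If $X$ is a twisted product, then $X$ is $F$-split and $r(X)=n$.
\end{prop}

\begin{proof}
We use the notation of Definition~\ref{twisted}. Let $\beta:X\to A$ and
$\pi:G\times Y\to X$ be the natural maps. Then $\beta_*\MO_X=\MO_A$ and
$\pi_*\MO_{G\times Y}=\bigoplus_{P\in N}\beta^*P$. By Lemma~\ref{lift} applied to $A$,
the scheme $G$ is $F$-split.

The variety $Y$ has an ample $H$-linearized line bundle. Indeed, $H$ is the product of a
torus and a finite group scheme $H_1$, and we can pull back a torus-linearized ample line
bundle from the normal projective variety $Y/H_1$ \cite{Sumihiro}. All effective divisors on
$Y$ are split, so its invariant $\kappa$ equals $\dim Y$. Apply Theorem~\ref{growth}(2) to
$Y$, with $\MO_Y(D)$ a power of this line bundle. We obtain $c>0$ and, for each large $e$,
an $H$-linearized line bundle $L_Y$ such that $F^e_*L_Y$ has at least $cq^{\dim Y}$ trivial
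summands. This is also clear if $Y$ is a point.

Choose $H$-eigenvectors $s_1,\dots,s_m\in H^0(Y,L_Y)$ which form a basis modulo the common
kernel of all homomorphisms $F^e_*L_Y\to\MO_Y$. Then $m\geq cq^{\dim Y}$, and there are
$\varphi_i:F^e_*L_Y\to\MO_Y$ with $\varphi_i(s_j)=\delta_{ij}$.
The sheaf $\MO_G\boxtimes L_Y$ descends to a line bundle $L$ on $X$, and each $s_i$ gives a
section of $L\otimes\beta^*P_i$ for some $P_i\in N$. Let $\tau:F^e_*\MO_G\to\MO_G$ be a
splitting. For $P\in N$, the composite
$$F^e_*(L\otimes\beta^*P)\hookrightarrow\pi_*F^e_*\pi^*L
\xrightarrow{\tau\boxtimes\varphi_i}\pi_*\MO_{G\times Y}\to\MO_X$$
sends $s_j$ to $\delta_{ij}$ whenever $P_j=P$. Hence $F^e_*(L\otimes\beta^*P)$ has at least
$m_P:=\#\{i\mid P_i=P\}$ trivial summands. It follows that $\beta^*Q$ occurs in $F^e_*L$ at
least $m_P$ times, for each of the $q^{\dim A}$ elements $Q\in\Pic^0(A)$ with
$Q^q\simeq P^{-1}$. Since $\beta^*$ is injective, we get $a_e(X)\geq mq^{\dim A}\geq cq^n$.
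Now apply Theorem~\ref{growth}.
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $a_e(X)>p^{e(n-1)}$ for some $e\in\Z_{>0}$.
\item The sequence $\ell_e(X)/p^{e(n-1)}$ is unbounded.
\item There is $c>0$ with $a_e(X)\geq c\,p^{en}$ for all $e\in\Z_{>0}$.
\item $X$ is a twisted product.
\end{enumerate}
If they hold, then $\alpha$ is a morphism and presents $X$ as a twisted product.
\end{thm}

\begin{proof}
By Theorem~\ref{growth}, each of (1), (2) and (3) holds if and only if $X$ is $F$-split and
$r(X)=n$. By Proposition~\ref{converse}, they follow from (4).
From now on, assume that $X$ is $F$-split and $\kappa+g=n$.

By Lemma~\ref{dual}, we have $T[q]=T^0[q]\simeq(\Z/q)^g$. Let the $b_j\in R$ lift a basis of
$\Sigma$ over $\Sigma^q$. For $\chi\in T[q]$, choose a representative $B_\chi$ and a function
$h_\chi$ with $\dv h_\chi\approx qB_\chi$. The $q^n$ elements $b_jh_\chi$ form a basis of $K$
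over $K^q$. Thus the maps $\psi_{j\chi}\in\Hom_e(0,B_\chi)$ of Lemma~\ref{dual} satisfy
\begin{equation}\label{expand}
f=\sum_{j,\chi}\psi_{j\chi}(f)^q\,b_jh_\chi\qquad(f\in K).
\end{equation}

\begin{step}\label{s-field}
$R$ is a field.
\end{step}

\begin{proof}[Proof of Step~\ref{s-field}]
Fix $f_0\in\m$. We use \eqref{expand} with $e=1$ and $B_\chi=\alpha^*P_\chi$, where $P_\chi$ is
an algebraically trivial divisor on $A$. Let $\widetilde X\to X$ be a birational morphism
from a normal projective variety on which $\alpha$ becomes a morphism $\tilde\alpha$.
Choose an effective divisor $\widetilde D$ on $\widetilde X$, with split push-forward $D$ on
$X$, so large that
\begin{gather*}
f_0\in H^0(\widetilde X,\widetilde D),\qquad
b_jh_\chi\in H^0(\widetilde X,\widetilde D-p\tilde\alpha^*P_\chi),\\
\psi_{j\chi}(\MO_{\widetilde X})\subset\MO_{\widetilde X}(\widetilde D+\tilde\alpha^*P_\chi).
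\end{gather*}
Let $W\subset K$ be the $K_A$-span of the spaces
$H^0(\widetilde X,3\widetilde D+\tilde\alpha^*P)$, where $P$ ranges over the algebraically
trivial divisors on $A$. It has finite dimension over $K_A$, since it consists of sections of
$3\widetilde D$ on the generic fibre of $\tilde\alpha$. Hence $K_A[W]\subset K$ is a noetherian
domain. It contains all $b_jh_\chi$. Let $I$ be its ideal generated by the sets
$$H^0(\widetilde X,3\widetilde D+\tilde\alpha^*P)\cap\Gamma_+(\alpha^*P).$$
Then $f_0\in I$, and it suffices to prove $I=0$.

First, $1\notin I$. Any element of $I$ is a $K_A$-linear combination of elements of the sets
$H^0(X,mD+\alpha^*P)\cap\Gamma_+(\alpha^*P)$, for a fixed large $m$ and various $P$.
By Lemma~\ref{alb}(2), it is killed by a splitting of $mD$, whereas $1$ is not.

Second, $I=I^2$. Let $f$ be one of the above generators, associated with $P$. Choose
$a\in K_A^\times$ with $\dv a=P-pP'$ and $P'$ algebraically trivial. Then $fa$ is a section
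of $3\widetilde D+p\tilde\alpha^*P'$ and lies in $\Gamma_+(p\alpha^*P')$.
By Lemma~\ref{local} and $\lceil3/p\rceil+1\leq3$, the element $\psi_{j\chi}(fa)$ is again one
of the generators of $I$, associated with $P'+P_\chi$. Therefore
$$f=a^{-1}\sum_{j,\chi}\psi_{j\chi}(fa)^p\,b_jh_\chi\in I^2.$$
A proper idempotent ideal of a noetherian domain is zero.
\end{proof}

Thus $R=\Sigma$ is a subfield of $K$. It is finitely generated over $k$, so its
transcendence degree is $\kappa$. By Lemma~\ref{local}, it is algebraically closed in $K$.
Moreover,
\begin{equation}\label{vanish}
\Gamma(B_\chi)=0\qquad\text{for }0\neq\chi\in T[q],
\end{equation}
because $f^qh_\chi\in\m$ for $f\in\Gamma(B_\chi)=\Gamma_+(B_\chi)$.

The function $h_\chi$ is determined by $\chi$ modulo $R^\times(K^\times)^q$, and modulo this
group $h_\chi h_{\chi'}\equiv h_{\chi+\chi'}$. Hence we have a grading of the field $K$:
\begin{equation}\label{grading}
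K=\bigoplus_{\chi\in T[q]}RK^q\,h_\chi.
\end{equation}
The grading by $T[pq]$ refines the grading by $T[q]$ through the surjection
$p:T[pq]\to T[q]$.

\begin{step}\label{s-graded}
For every $e$ and every prime divisor $E$, the ring $\MO_{X,E}$ is a graded subring of $K$
with respect to \eqref{grading}.
\end{step}

\begin{proof}[Proof of Step~\ref{s-graded}]
If $E$ is not split and $f\in\MO_{X,E}$, then every term of \eqref{expand} lies in
$\MO_{X,E}$. So let $E$ be split. Since we may increase $e$, we can assume that $E$ is split
by a map $\varphi$ of level $e$.

We first adjoin a uniformizer of degree zero. Let $t$ be a uniformizer of $\MO_{X,E}$, let
$z$ be an indeterminate, and set
$$K':=K(z),\quad R':=R(z),\quad V:=\MO_{X,E}[z/t]_{(t)},\quad V_0:=V\cap R'.$$
Both $V$ and $V_0$ are discrete valuation rings with uniformizer $z$, and
$V\cap K=\MO_{X,E}$. The residue field of $V$ has transcendence degree $n$ over $k$, and $K'$
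has transcendence degree $g$ over $R'$. Thus the residue field of $V_0$ has transcendence
degree at least $n-g=\kappa$. Since $R'$ has transcendence degree $\kappa+1$, the ring $V_0$ is
the local ring of a prime divisor on a normal model of $R'$ \cite[Lemma~2.45]{KM}.
Choose $x_1,\dots,x_\kappa\in V_0$ such that $dx_1,\dots,dx_\kappa,dz$ form a basis of
$\Omega_{V_0/k}$.

Let $\chi_1,\dots,\chi_g$ be a basis of $T[q]$ over $\Z/q$, and multiply $h_{\chi_i}$ by a power
of $z$ to obtain a unit $u_i$ of $V$. The grading \eqref{grading} extends to
$$K'=\bigoplus_{0\leq c_1,\dots,c_g<q}R'K'^q\,u^c,$$
and $(x,z,u)$ is a $p$-basis of $K'$. Let $\delta\geq0$ be the order in $V$ of the non-zero form
$$\omega:=dx_1\wedge\cdots\wedge dx_\kappa\wedge dz\wedge
\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_g}{u_g}.$$
It suffices to prove $\delta=0$. Indeed, in that case the monomials in $(x,z,u)$ with
exponents less than $q$ form a basis of $V$ over $V^q$. They are homogeneous, so $V$ is
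graded, and so is $V\cap K$.

Define a map $\tau$ of level $e$ on $K'$ by $\operatorname{Tr}(f\omega)=\tau(f)\omega$, where
$\operatorname{Tr}$ is the trace of $F^e$. Among the monomials just mentioned, $\tau$ sends
$(x_1\cdots x_\kappa z)^{q-1}$ to $1$ and the others to $0$. In particular, $\tau$ preserves
$R'$ and $V_0$, and it kills $R'u^c$ for $c\neq0$. Since $z^{-\delta}\omega$ generates the
canonical module of $V$, the maps of level $e$ which preserve $V$ are exactly
\begin{equation}\label{generator}
\tau(w\,\cdot),\qquad w\in z^{(q-1)\delta}V.
\end{equation}

Now define a map $\varphi'$ of level $e$ on $K'$ as follows. For $f\in K$, set
$\varphi'(fz^i):=\varphi(f)z^j$ if $i=1+qj$, and $\varphi'(fz^i):=0$ if
$i\not\equiv1\pmod q$. Then $\varphi'(z)=1$. The map $\varphi'$ preserves $V$, because
$\varphi$ splits $E$ and
$$\varphi'\bigl(f\,(z/t)^{1+qj}\bigr)=\varphi(f/t)\,(z/t)^j.$$
It preserves $R'$, because $\varphi(R)\subset R$. It kills $R'u^c$ for $c\neq0$, because
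$\varphi(Rh_\chi)\subset\Gamma(-B_\chi)=0$ for $\chi\neq0$ by \eqref{vanish}.
Choose $w\in R'$ with $\varphi'=\tau(w\,\cdot)$ on $R'$. This equality then holds on each
$R'u^c$, hence on $K'$. By \eqref{generator}, we have $w\in z^{(q-1)\delta}V_0$.
If $\delta\geq1$, then $wz\in z^qV_0$ and
$$1=\varphi'(z)=\tau(wz)\in zV_0,$$
which is absurd.
\end{proof}

As $X$ is normal, Step~\ref{s-graded} shows that the sheaf $\MO_X$ is graded by $T[q]$.
In other words, the infinitesimal group scheme $G_e:=\Spec k[T[q]]\simeq\mu_q^g$ acts on $X$.
The action is faithful, since all degrees occur in \eqref{grading}. We obtain a chain
$$G_1\subset G_2\subset\cdots\subset\Aut^0(X).$$
Let $G$ be the smallest closed subscheme of $\Aut^0(X)$ containing all $G_e$.

\begin{step}\label{s-group}
The following assertions hold.
\begin{enumerate}
\item $G$ is a semiabelian variety of dimension $g$ with Frobenius kernel $G_1$.
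\item The stabilizer of a general point is trivial, and $K^G=R$.
\item Every $G$-stable prime divisor is split.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Step~\ref{s-group}]
(1) The ring $\varprojlim\MO(G_e)$ is a power series ring over $k$, and $G$ is the
scheme-theoretic image of its spectrum. Hence $G$ is integral. The union of the
$G_e\times G_e$ is schematically dense in $G\times G$, so $G$ is a commutative subgroup. It is
smooth and connected. The closed subgroup $pG$ contains $pG_{e+1}=G_e$ for all $e$, so
multiplication by $p$ is an isogeny. Thus $G$ contains no copy of $\mathbb G_a$, and it is
semiabelian by Chevalley's theorem.

Stabilizers are affine by Proposition~\ref{groups}(1), and a faithful action of a torus
is generically free. Hence a general orbit has dimension $\dim G$. The field $R$ is fixed by
all $G_e$, and therefore by $G$. It follows that $\dim G\leq n-\kappa=g$. As $G$ contains
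$G_1\simeq\mu_p^g$, we obtain (1).

(2) Let $\chi_1,\dots,\chi_g$ be a basis of $T[p]$ and set $h_i:=h_{\chi_i}$. The Lie algebra
of $G$ has a basis of vector fields $\theta_i$ with $\theta_i(h_j)=\delta_{ij}h_j$.
They are linearly independent at every smooth point where the $h_j$ are units, so the
stabilizer of such a point is finite and \'etale. On a dense open set these stabilizers have
bounded order, so they lie in a fixed finite subgroup of $G(k)$. By faithfulness, a general
one is trivial. The field $K^G$ has transcendence degree $n-g=\kappa$, so it is algebraic
over $R$ and hence equal to $R$.

(3) Let $E$ be a $G$-stable prime divisor which is not split. After multiplying the $h_j$ by
$p$-th powers, we may assume that they are units along $E$. Thus a general orbit in $E$ has
dimension $g$. The field $R\subset\MO_{X,E}$ embeds in $k(E)^G$. Therefore
$\dim E\geq g+\kappa=n$, a contradiction.
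\end{proof}

The homomorphism $\rho:G\to A$ is surjective, because the function field of $A/\rho(G)$ is
contained in $K^G\cap K_A$, which equals $k$ by Lemma~\ref{alb}(3).
By Proposition~\ref{groups}(2), the group scheme $H:=\ker\rho$ is affine, $\alpha$ is a
morphism, and
$$X\simeq G\times^HY,\qquad Y:=\alpha^{-1}(0).$$
All fibres of $\alpha$ are isomorphic, so $Y$ is a normal projective variety by
Theorem~\ref{ejiri}.

By Proposition~\ref{groups}(3), a dense $G$-stable open set $U\subset X$ is a $G$-torsor over
an affine variety $S$. Shrinking $S$, we may assume that $\alpha$ is smooth on $U$. Then
$Y^\circ:=U\cap Y$ is smooth. It is an $H$-torsor over $S$, so it is affine. Hence
$Y\setminus Y^\circ$ has pure codimension one, and $X\setminus U$ is the support of an
effective divisor $D$. By Step~\ref{s-group}(3), $D$ is split.

\begin{step}\label{s-diag}
$H$ is diagonalizable, and $G\to A$ is a torsor as in Definition~\ref{twisted}.
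\end{step}

\begin{proof}[Proof of Step~\ref{s-diag}]
The commutative affine group scheme $H$ is the product of a diagonalizable group and a
unipotent group. The latter meets the Frobenius kernel $\mu_p^g$ trivially, so it is a finite
\'etale $p$-group. Suppose that it is non-trivial. Then $H/H'\simeq\Z/p$ for some $H'$.
The \'etale cover $G\times^{H'}Y\to X$ is connected, so it defines a non-zero class
$\xi\in H^1(X,\MO_X)$ with $F(\xi)=\xi$.

Over $U$, this cover is the pull-back of $Y^\circ/H'\to S$. Since $S$ is affine, we have
$\xi|_U=0$. The group $\varinjlim_mH^1(X,\MO_X(mD))$ injects into $H^1(U,\MO_U)$, so $\xi$
vanishes in $H^1(X,\MO_X(mD))$ for some $m$. As $F^e(\xi)=\xi$, the map
$\MO_X\to F^e_*\MO_X(mD)$ kills $\xi$ for every $e$. This is impossible, since $mD$ is split.
Thus $H$ is diagonalizable.

Let $N$ be its character group. Then $\rho_*\MO_G=\bigoplus_{\nu\in N}P_\nu$, where the $P_\nu$
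are translation invariant line bundles. It remains to see that $N\to\Pic^0(A)$ is injective.
If $P_\nu\simeq\MO_A$ with $\nu\neq0$, then $G$ has a non-constant invertible function, and
hence a non-trivial character by Rosenlicht's lemma. Since $U\to S$ is a $G$-torsor, there is
a semi-invariant $f\in K^\times$ with this character. Its divisor is $G$-stable, so
$f\in R=K^G$ by Step~\ref{s-group}. This is a contradiction.
\end{proof}

\begin{step}\label{s-fibre}
$Y$ is globally $F$-regular.
\end{step}

\begin{proof}[Proof of Step~\ref{s-fibre}]
The $H$-torsor $\pi:G\times Y\to X$ has weight spaces $\alpha^*P_\nu$, which have no non-zero
sections for $\nu\neq0$. We have $\pi^*D=G\times D_Y$ for an effective divisor $D_Y$ with
support $Y\setminus Y^\circ$. By Lemma~\ref{lift}, $\pi^*D$ is split. Precompose a splitting with
the pull-back along $G\times Y\to Y$, and then restrict its values to $\{0\}\times Y$.
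This splits $D_Y$. Since $Y^\circ$ is smooth and affine, $Y$ is globally $F$-regular.
\end{proof}

The variety $A$ is ordinary by Lemma~\ref{alb}(1). Hence Steps~\ref{s-diag} and
\ref{s-fibre} show that $X$ is a twisted product.
\end{proof}

\section{Applications and examples}

\subsection{The two extreme cases}

The first assertion below contains the main theorem of \cite{ST}.

\begin{thm}\label{extreme}
Assume that $X$ satisfies the conditions of Theorem~\ref{main}.
\begin{enumerate}
\item If $K_X\cdot L^{n-1}\geq0$ for some ample line bundle $L$, then $X$ is an ordinary
abelian variety.
\item If the Albanese variety of $X$ is trivial, then $X$ is globally $F$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By duality, a splitting of level $e$ of a divisor $D$ is a non-zero section of
$(1-q)K_X-D$. Intersecting with $L^{n-1}$ gives $D=0$. In the proof of Theorem~\ref{main} we
therefore have $U=X$. Then $Y$ is both affine and projective, so it is a point.

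(2) This is the case of Theorem~\ref{main} in which $A$ is a point.
\end{proof}

\subsection{Varieties in a family}

\begin{thm}\label{family}
Let $\mathcal X\to S$ be a smooth projective family of $n$-dimensional varieties, with $S$
of finite type over $\Z$. There is a constant $C$ such that a geometric fibre $X$ of
characteristic $p$ is a twisted product whenever $F^e_*\MO_X$ has more than $Cp^{e(n-1)}$
invertible summands for some $e$.
\end{thm}

\begin{proof}
Fix a relatively very ample $\MO(1)$ and an integer $m_0\geq0$ such that
$H^i(X,\MO_X(m))=0$ for all fibres $X$, all $i>0$ and all $m\geq m_0$.
Let $L$ be an invertible summand of $F^e_*\MO_X$. For $i>0$ and $m\geq m_0$, we have
$$H^i(X,L(m))\subset H^i(X,\MO_X(qm))=0.$$
Hence $L(m_0+n)$ is globally generated. On the other hand, $L^{-q}$ has a non-zero section, so
$L$ has non-positive degree. Thus $L(m_0+n)$ is represented by an effective divisor of bounded
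degree. Such divisors on the fibres form a bounded family, so on each fibre they fall into at
most $C$ algebraic equivalence classes, with $C$ independent of the fibre.

Under the hypothesis, more than $q^{n-1}$ summands are algebraically equivalent to one line
bundle $L_0$. Since $F^e_*\MO_X\otimes L_0^{-1}\simeq F^e_*(L_0^{-q})$, we obtain
$a_e(X)>q^{n-1}$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Examples}

We close with three examples concerning the hypotheses of Theorem~\ref{main}.

\begin{ex}\label{sharp}
Let $n\geq2$, let $E$ be an ordinary elliptic curve, and let $Z$ be the blow-up of
$E\times\mathbb P^1$ at a point of $E\times\{0\}$. The splitting of $E\times\mathbb P^1$ with
divisor $(p-1)(E\times\{0,\infty\})$ vanishes to order $p-1$ at this point, so it extends to $Z$.
Thus $X:=Z\times E^{n-2}$ is $F$-split, and each of its $q^{n-1}$ algebraically trivial
$q$-torsion line bundles is a summand of $F^e_*\MO_X$. The Albanese morphism of $X$ has
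reducible fibres. By Theorem~\ref{main}, $X$ is not a twisted product, and
$a_e(X)=p^{e(n-1)}$ for every $e$.
\end{ex}

\begin{ex}
To obtain a characterization, the sheaf $M$ has to be allowed to vary.
Let $X$ be a smooth globally $F$-regular Fano variety with $\Pic(X)=\Z K_X$.
If $\MO_X(iK_X)$ is a summand of $F^e_*\MO_X$, then both $-qiK_X$ and $(1-q+qi)K_X$ have
non-zero sections, so $i=0$. Hence $F^e_*\MO_X$ has exactly one invertible summand, although
$r(X)=n$.
\end{ex}

\begin{ex}
In characteristic two, Igusa's surface is not abelian, has trivial canonical bundle, and
$F_*\MO_X$ is a sum of four line bundles \cite[Section~6]{ES}. By Theorem~\ref{extreme}, it is
not a twisted product. Thus $a_e$ cannot be replaced by $\ell_e$ in Theorem~\ref{main}(1).
\end{ex}

We have not been able to decide whether the last phenomenon occurs for smooth varieties in
odd characteristic.

\begin{ques}
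Let $X$ be smooth and $p>2$. If $\ell_e(X)>p^{e(n-1)}$ for some $e$, is $X$ a twisted product?
\end{ques}

\end{document}
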